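\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{nota}{Notation}

\begin{document}

\title[A Euclidean proof of the B\'{e}zout property]{A Euclidean proof that Leavitt path algebras are B\'{e}zout}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abrams, Mantese and Tonolo proved that, for every directed graph $E$ and every field $K$, each finitely generated one-sided ideal of the Leavitt path algebra $L_K(E)$ is principal. We give a short proof which uses only the defining relations, treats finite and infinite graphs together, and computes a generator.
\end{abstract}

\maketitle

The Leavitt path algebra $L_K(E)$ of a directed graph $E$ over a field $K$ was introduced in \cite{AAP} and \cite{AMP}; the standard reference is \cite{Book}. These algebras need not be noetherian, and a one-sided ideal may require infinitely many generators. This note concerns the fact that, whenever finitely many suffice, one does.

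\medskip

{\bf Definition.} A ring is \emph{B\'{e}zout} if all of its finitely generated left ideals and all of its finitely generated right ideals are principal.

\medskip

Gerritzen \cite{G} proved that the Jacobson algebra $K\langle X,Y \mid XY=1\rangle$, which is a Leavitt path algebra, has this property. The general result is due to Abrams, Mantese and Tonolo \cite{AMT}.

\medskip

{\bf Theorem.} Every Leavitt path algebra, of an arbitrary graph and over an arbitrary field, is B\'{e}zout.

\medskip

The only earlier proof known to us is the one in \cite{AMT}. For finite graphs it is an induction on the number of vertices, with separate arguments for graphs having a source vertex, a source cycle, or neither. It relies on the hereditary property of $L_K(E)$, on the characterization of the Leavitt path algebras with Unbounded Generating Number, on the out-splitting isomorphism, and on the fact that ${\rm M}_n(K[x,x^{-1}])$ is a principal ideal ring. Infinite graphs are then reached through a direct limit theorem.

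The proof below needs none of these results, and does not depend on the shape of the graph. We clear the ghost edges from the generators of a right ideal (Lemma \ref{clear}). We then run Euclid's algorithm (Lemma \ref{euclid}) until the leading terms $h_i$ of the generators $x_i$ satisfy $h_i^*h_j=0$ for $i\neq j$. At that point $\sum_i x_ih_i^*$ generates the ideal (Theorem \ref{main}).

Each of the three steps has antecedents. For finite graphs, clearing ghost edges is the computation which exhibits $L_K(E)$ as a flat epimorphic localization of a path algebra; see Ara and Brustenga \cite[\S 4]{AB} and \'{A}nh and Siddoway \cite{AS}. The idempotents $q_v$ with which we handle arbitrary graphs are familiar from relative Cohn path algebras \cite[\S 1.5]{Book}. Cancellation of leading terms in one-sided ideals goes back to Cohn \cite{C} and Lewin \cite{Le} for free algebras, and belongs to Green's theory of right Gr\"{o}bner bases \cite{Gr} for path algebras. The work closest to ours in method is \cite{AS}, which uses both localization and the Schreier--Lewin technique to study the hereditary property. Finally, merging generators by means of orthogonality occurs in Rangaswamy's treatment of two-sided ideals \cite{R}, and in the source cycle case of \cite{AMT}. What we add is the observation that the leading terms left by Euclid's algorithm are exactly the elements needed to merge all the generators at once.

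\smallskip

We fix our conventions. A graph $E=(E^0,E^1,s,r)$ has vertices $E^0$, edges $E^1$, and source and range maps $s,r:E^1\to E^0$; both sets may have any cardinality. A \emph{path} is either a vertex (of length $0$) or a sequence $\alpha=e_1\cdots e_n$ of edges with $r(e_i)=s(e_{i+1})$ (of length $|\alpha|=n$). The maps $s$ and $r$ extend to paths in the usual way. The $K$-algebra $L=L_K(E)$ has generators $v$, $e$, $e^*$ ($v\in E^0$, $e\in E^1$) and relations

\smallskip

\begin{tabular}{ll}
(V) & $vw=\delta_{v,w}v$,\\
(E) & $s(e)e=e=er(e)$ and $r(e)e^*=e^*=e^*s(e)$,\\
(CK1) & $e^*f=\delta_{e,f}\,r(e)$,\\
(CK2) & $v=\sum_{s(e)=v}ee^*$ whenever $0<|s^{-1}(v)|<\infty$.
\end{tabular}

\smallskip

\noindent
The $e^*$ are called \emph{ghost edges}. Fixing the vertices and exchanging $e$ with $e^*$ defines a $K$-linear involution $*$ of $L$. By (V), (E) and (CK1), for paths $\alpha$ and $\beta$ we have
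\begin{equation}\label{cancel}
\alpha^*\beta=
\begin{cases}
\gamma & \text{if } \beta=\alpha\gamma \text{ for a path } \gamma,\\
\gamma^* & \text{if } \alpha=\beta\gamma \text{ for a path } \gamma,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Hence $L$ is spanned by the monomials $\alpha\beta^*$ with $r(\alpha)=r(\beta)$. Every $x\in L$ satisfies $x=xu$ for some finite sum $u$ of vertices. So, even when $L$ has no identity, right ideals are $K$-subspaces, and the right ideal generated by $x$ is $xL$.

\begin{remark}\label{examples}
The proof is modeled on three examples. In $K[x,x^{-1}]$ one clears denominators and applies Euclid's algorithm. In ${\rm M}_n(K)$ one reduces the columns of the generators to echelon form, and assembles the surviving columns into one matrix, placing each in the position of its pivot. In the Leavitt algebra $L_K(1,n)$, given by one vertex and loops $e_1,\dots,e_n$ with $n\geq 2$, any two elements $x_1,x_2$ can be recovered from $z=x_1e_1^*+x_2e_2^*$ as $x_j=ze_j$. In general the leading terms will play the part of the pivots, and of the $e_j$. \hfill $\Box$
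\end{remark}

\begin{nota}
Let $F$ be a finite subgraph of $E$. For $v\in F^0$ put
\[
q_v=v-\sum_{e\in F^1,\ s(e)=v}ee^*.
\]
(This element may be $0$, and it is $v$ if the sum is empty.) By (V), (E) and (CK1),
\begin{equation}\label{gap}
q_ve=0=e^*q_v \ \text{ for all } e\in F^1, \qquad q_v=q_v^*=q_v^2=vq_v=q_vv.
\end{equation}
Choose total orders on $F^0$ and $F^1$, and order the paths in $F$ first by length and then lexicographically. For paths in $F$ with $r(\alpha)=r(\beta)=s(\gamma)$ we then have
\begin{equation}\label{order}
\beta<\alpha \ \Longrightarrow\ \beta\gamma<\alpha\gamma.
\end{equation}
Let $N(\alpha)$ be the number of paths $\beta\leq\alpha$ in $F$. Since $F$ is finite, $N(\alpha)$ is a positive integer.
\end{nota}

\begin{definition}\label{monic}
A \emph{monic expression} is an expression
\[
x=\Bigl(\alpha+\sum_{\beta<\alpha}k_\beta\beta\Bigr)t,
\]
where $\alpha$ and the $\beta$ are paths in $F$ with a common range $v$, the $k_\beta$ lie in $K$, and $t\in\{v,q_v\}$. Its \emph{leading term} is $h=\alpha t$, and its \emph{weight} is $N(\alpha)$.
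\end{definition}

The leading term and the weight are attached to the expression, not to the element of $L$ which it represents, so no question of uniqueness arises. By \eqref{cancel} and \eqref{gap} we have $h^*h=t\alpha^*\alpha t=t$, and therefore
\begin{equation}\label{recover}
xh^*h=x.
\end{equation}
We will also use the following observation.

\begin{itemize}
\item[$(\dagger)$] If $y$ is a linear combination of paths in $F$, and $t\in\{v,q_v\}$ with $v\in F^0$, then $yt$ is either zero or a nonzero scalar multiple of a monic expression of weight $N(\alpha)$, where $\alpha$ is one of the paths occurring in $y$.
\end{itemize}

\noindent
Indeed, since $t=vt$, we may delete from $y$ the paths which do not end at $v$. If any terms remain, we factor out the coefficient of the largest path.

\begin{lemma}\label{clear}
Let $x$ be a linear combination of monomials $\alpha\beta^*$, where $\alpha$ and $\beta$ are paths in $F$. Then the right ideal $xL$ is generated by finitely many monic expressions.
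\end{lemma}

\begin{proof}
We use induction on an upper bound $d$ for the lengths of the paths $\beta$. Note that $x=\sum_{v\in F^0}xv$. If $d=0$, then $x$ is a linear combination of paths, and $(\dagger)$ applies to the generators $xv$ of $xL$.

Let $d>0$. By the definition of $q_v$,
\[
x=\sum_{v\in F^0}xq_v+\sum_{e\in F^1}(xe)e^*,
\]
so $xL$ is generated by the elements $xq_v$ and $xe$. By \eqref{gap}, $\beta^*q_v=0$ whenever $|\beta|>0$. Thus only the terms of $x$ with $|\beta|=0$ contribute to $xq_v$, and $(\dagger)$ applies to this element. Each product $\alpha\beta^*e$ is $0$, or the path $\alpha e$, or $\alpha\gamma^*$ with $\beta=e\gamma$. So the induction hypothesis applies to $xe$.
\end{proof}

Next comes the division step.

\begin{lemma}\label{euclid}
Let $x$ and $x'$ be monic expressions whose leading terms satisfy $h^*h'\neq0$. Then, possibly after interchanging $x$ and $x'$, there is $a\in L$ such that $x'-xa$ is either zero or a nonzero scalar multiple of a monic expression of smaller weight than $x'$.
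\end{lemma}

\begin{proof}
Write $h=\alpha t$ and $h'=\alpha't'$. The hypothesis is symmetric, since $(h^*h')^*=h'^*h$. So by \eqref{cancel} we may assume that $\alpha'=\alpha\gamma$ for a path $\gamma$ in $F$, and then $t\gamma t'=h^*h'\neq0$. We can arrange that
\[
t\gamma t'=\gamma t'.
\]
This is clear if $t$ is the vertex $v=r(\alpha)=s(\gamma)$. If $t=q_v$, then \eqref{gap} forces $\gamma=v$, so that $\alpha=\alpha'$. After interchanging $x$ and $x'$ we then have $t'=q_v$ and $t\in\{v,q_v\}$, and both sides equal $q_v$.

Now write $x=(\alpha+\sum_{\beta<\alpha}k_\beta\beta)t$ and take $a=\gamma t'$. Then
\[
xa=\Bigl(\alpha'+\sum_{\beta<\alpha}k_\beta\,\beta\gamma\Bigr)t',
\]
and each $\beta\gamma<\alpha'$ by \eqref{order}. Hence $x'-xa=yt'$, where $y$ is a linear combination of paths smaller than $\alpha'$. Apply $(\dagger)$.
\end{proof}

The theorem of Abrams, Mantese and Tonolo follows.

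\begin{theorem}\label{main}
For every graph $E$ and every field $K$, the algebra $L=L_K(E)$ is B\'{e}zout.
\end{theorem}

\begin{proof}
The involution exchanges left and right ideals, so it is enough to consider a finitely generated right ideal $I\neq0$. Write each of its finitely many generators as a linear combination of monomials $\alpha\beta^*$, and let $F$ be a finite subgraph of $E$ containing all the paths which occur. By Lemma \ref{clear}, $I$ is generated by a finite list of monic expressions. Choose such a list $x_1,\dots,x_n$ for which the sum of the weights is least, and let $h_i$ be the leading term of $x_i$.

Then $h_i^*h_j=0$ for all $i\neq j$. Otherwise we apply Lemma \ref{euclid} and replace one of the two generators, say $x_j$, by $x_j-x_ia$. The new list still generates $I$. After rescaling the new element, or discarding it if it is zero, we have a list of monic expressions of smaller total weight, a contradiction.

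Now put
\[
z=x_1h_1^*+\cdots+x_nh_n^*\in I.
\]
For each $j$ we get $zh_j=x_jh_j^*h_j=x_j$ by \eqref{recover}. Hence $I=zL$.
\end{proof}

\begin{remark}\label{cohn}
Relation (CK2) was never used. The proof therefore applies verbatim when (CK2) is imposed at only some of the vertices, or at none; that is, to relative Cohn path algebras and to Cohn path algebras. This is also why sinks and infinite emitters needed no separate treatment. \hfill $\Box$
\end{remark}

We end by noting that the proof is an algorithm. There is no need to find a list of least weight: one starts from the list given by Lemma \ref{clear} and repeats the division step as long as it applies. The total weight drops each time, so the process stops.

For example, let $E=F$ be the Toeplitz graph, with a loop $c$ at $v$ and an edge $f$ from $v$ to a sink, so that $L$ is the Jacobson algebra. Let
\[
I=\bigl(v-(c^*)^2\bigr)L+(c^3-v)L.
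\]
Clearing ghost edges gives the generators $f$, $cf$, $c^2-v$ and $c^3-v$. Division replaces $c^3-v$ by $(c^3-v)-(c^2-v)c=c-v$, and then $c^2-v$ by $(c^2-v)-(c-v)c=c-v$, and $cf$ by $cf-(c-v)f=f$. Once repetitions are cancelled we are left with $c-v$ and $f$, whose leading terms $c$ and $f$ satisfy $c^*f=0$. So $I$ is generated by
\[
z=(c-v)c^*+ff^*=v-c^*.
\]

\end{document}
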